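\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bP}{\mathbf P}
\newcommand{\Ym}{Y_{\mathbf m}}
\newcommand{\Yb}{\overline Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
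\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Conf}{\mathrm{Conf}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Mat}{Mat}

\title{Holomorphic discs in the extended tropical vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantini expressed consistent scattering diagrams in the extended tropical vertex group through closed Gromov--Witten invariants, assuming that the matrices on the initial walls commute. We remove this assumption. For arbitrary matrices, the coefficient of a word in the matrix component of a wall counts holomorphic discs in a log Calabi--Yau surface, with boundary on the positive real locus and with boundary punctures in the order prescribed by the word. The result holds for the $q$-deformed group, where $q$ records the quantum index of the discs. When the initial directions lie in a half-plane, we also write these counts explicitly in terms of closed invariants. Finally we prove Fantini's conjecture that the walls determine all the relative toric invariants, with the optimal number of initial walls.
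\end{abstract}

\maketitle

\section{Introduction}

The extended tropical vertex group $\tilde{\mathbb V}$ of Fantini \cite{Fan} couples formal symplectomorphisms of a two-dimensional torus with gauge transformations of a trivial vector bundle on it. In this paper we determine what its commutators count. We first describe the two lines of work which meet in the answer.

\subsection{Wall-crossing and closed invariants}
Gross--Pandharipande--Siebert \cite{GPS} proved that the scattering diagrams of Kontsevich--Soibelman \cite{KS} compute genus zero invariants $N_{0,\bP}(\Ym)$ of a blow-up $\Ym$ of a toric surface $\Yb$. Bousseau \cite{Bou} proved that the $q$-deformed diagrams compute invariants $N_{g,\bP}(\Ym)$ of all genera.

In $\tilde{\mathbb V}$ a wall carries a matrix function as well as a scalar one, as in the $2d$-$4d$ wall-crossing formulas of \cite{GMN}. The main enumerative theorem of \cite{Fan} (Theorems 1.3.3 and 5.3.1 there) expresses the matrix function through the relative invariants $N_{0,\bw}(\Yb)$, provided that all initial matrices commute. This hypothesis already fails for the Cecotti--Vafa formula \cite{CV}, which involves the matrix units $\mathsf E_{ij}$ and $\mathsf E_{jk}$. Without it one can still sum over tropical curves weighted by iterated brackets \cite{Man}, but the weights are no longer proportional to the multiplicities which count closed curves.

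\subsection{Real curves and open invariants}
A link with open/closed theories is suggested in \cite{Fan}. The open curves which we shall use are halves of real rational curves. Mikhalkin \cite{Mik} counted such curves in toric surfaces, through points of the toric boundary, with a sign and a quantum index. For real points he identified the count with a Block--G\"ottsche invariant. Blomme \cite{Blo1,Blo2} extended this identification to pairs of conjugate points and described the sign by the evaluation map. Shustin \cite{Shu} expressed the scalar $q$-deformed commutators through real curves in toric surfaces.

Those invariants sum over all orders of the real punctures. A product of matrices remembers the order, so we must keep it fixed. The count of discs with a fixed order is not invariant (Example \ref{ex:chain}), and the correct objects turn out to be \emph{chains} of discs.

\subsection{Main results}
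Let $\mathbf m=(m_1,\dots,m_n)$ be primitive vectors of $\Lambda=\Z^2$. Let $\Ym$ be the blow-up of a toric surface $\Yb$ at one general point of the divisor of the ray $-\R_{\geq0}m_i$, for each $i$. Denote the exceptional curves by $E_i$ and the positive real locus by $L\cong\R_{>0}^2$.

Given nonzero vectors $\bu=(u_1,\dots,u_k)$, $k\geq 1$, and $\bP\in\N^n$, we define in Section \ref{sec:discs} a Laurent polynomial
\[
O_{\bu,\bP}(\Ym)\in\Z[q^{\pm1/2}].
\]
It counts chains of discs with boundary on $L$ and intersection numbers $P_i$ with $E_i$. Their boundaries touch the anticanonical divisor at $k$ given points, with tangencies $2u_1,\dots,2u_k$ in this order, and each disc has one further unconstrained tangency. The definition uses only the degree of a map.

Consider the standard diagram, with initial walls $(1+A_it_iz^{m_i},1+t_iz^{m_i})$. Walls of the same direction are multiplied in any fixed order, and we define $B_u$ by
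\begin{equation}\label{eq:B}
\prod_{i:\,m_i=m}(1+A_it_iz^{m})=1+\sum_{l\geq1}B_{lm}z^{lm}.
\end{equation}
If the $m_i$ are distinct, then $B_{m_i}=A_it_i$ and the other $B_u$ vanish. We work in a $q$-deformation of $\tilde{\mathbb V}$; the setting of \cite{Fan} is $q=1$.

\begin{theorem}[Theorems \ref{thm:toric} and \ref{thm:main}]\label{thm:A}
Let $m_1,\dots,m_n$ be any primitive vectors and $A_1,\dots,A_n\in\mathfrak{gl}(r,\C)$ any matrices. The standard diagram has a unique consistent completion, whose outgoing wall of direction $m$ has matrix component
\[
1+\sum_{\bu,\bP}O_{\bu,\bP}(\Ym)\,B_{u_1}\cdots B_{u_k}\,t^{\bP}z^{\sum u_a+\sum P_im_i}.
\]
The sum is over all $\bu,\bP$ for which the exponent of $z$ is a positive multiple of $m$. For arbitrary initial wall functions there is a formula of the same kind with discs in $\Yb$.
\end{theorem}

Thus one surface $\Ym$ governs both components of a wall: closed curves give the scalar component and discs give the matrix component. Fantini's theorem is recovered from the terms with $k=1$ (Remark \ref{rem:comm}). In the situation of wall-crossing formulas, closed invariants still determine the whole wall.

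\begin{theorem}[Theorem \ref{thm:closed}]\label{thm:B}
If the $m_i$ lie in an open half-plane, then for arbitrary $A_i$ the matrix component of each wall is given by the explicit expression \eqref{eq:closed} in the $N_{g,\bP}(\Ym)$. At $q=1$ only $g=0$ occurs.
\end{theorem}

The half-plane condition is used only in Theorem \ref{thm:B}. For the last result take $q=1$ and two directions $m_1,m_2$, carrying $\ell_1$ and $\ell_2$ walls with commuting matrices. Conjecture 5.3.4 of \cite{Fan} asserts that the outgoing walls determine all the $N_{0,\bw}(\Yb)$ when $\ell_1,\ell_2$ and the matrices are free parameters. In degree $d_1m_1+d_2m_2$, \cite[Theorem 5.3.10]{Fan} extracts $d_1+d_2-1$ of them, using $\ell_i=d_i$.

\begin{theorem}[Theorem \ref{thm:conj}]\label{thm:C}
The conjecture holds. The wall separates all the invariants $N_{0,\bw}(\Yb)$ of degree $d_1m_1+d_2m_2$ if and only if
\begin{equation}\label{eq:range}
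(d_1\leq\ell_1\text{ and }d_2\leq2\ell_2+1)\quad\text{or}\quad(d_1\leq2\ell_1+1\text{ and }d_2\leq\ell_2).
\end{equation}
\end{theorem}

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes conventions for scattering diagrams and tropical curves. In Section \ref{sec:discs} we construct the disc counts and prove a degeneration formula from $\Ym$ to $\Yb$. In Section \ref{sec:corr} we compare discs with tropical curves. The three theorems are proved in Section \ref{sec:comm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scattering diagrams}

\begin{notation}
We write $u\wedge v$ for the determinant on $\Lambda_\R$. A nonzero $v\in\Lambda$ is $|v|\hat v$, where the \emph{index} $|v|$ is a positive integer and the \emph{direction} $\hat v$ is primitive. Put $\Bbbk=\C[\![\hbar]\!]$, $q=e^{\ii\hbar}$ and $\{l\}=q^{l/2}-q^{-l/2}$.
\end{notation}

Let $R=\Bbbk[\![t_1,\dots,t_n]\!]$ and $\A=\Mat_r(R)$, filtered by the order in $t$. We always work modulo terms of some arbitrary order, where sums and products are finite. The definitions below make sense for any filtered commutative $\Bbbk$-algebra $R$ and filtered associative $R$-algebra $\A$.

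Let $\A[\Lambda]$ be the quantum torus, with $z^uz^v=q^{u\wedge v/2}z^{u+v}$ and $z^v$ commuting with $\A$. For $w\neq0$ let $\delta_w=\{|w|\}^{-1}\ad z^w$, and put $\delta_0=0$. Then
\[
[\delta_w,Bz^v]=\frac{\{w\wedge v\}}{\{|w|\}}Bz^{v+w},\qquad
[\delta_w,\delta_{w'}]=\frac{\{w\wedge w'\}\{|w+w'|\}}{\{|w|\}\{|w'|\}}\delta_{w+w'},
\]
with coefficients in $\Bbbk$. Let $\tilde{\mathfrak h}_q$ be the part of positive order of the semidirect product $\A[\Lambda]\rtimes\bigoplus_{w\neq0}R\delta_w$, and put $\tilde{\mathbb V}_q=\exp\tilde{\mathfrak h}_q$. At $q=1$ this is the group of \cite{Fan}. We have included the constant matrices $Bz^0$, which arise as brackets of non-commuting matrices with opposite exponents.

A \emph{wall element} of direction $m$ is a product $g_m=F_m\theta_m$ of two commuting factors
\begin{equation}\label{eq:wall}
F_m=1+\sum_{\hat u=m}B_uz^u,\qquad \theta_m=\exp\sum_{\hat w=m}c_w\delta_w,
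\end{equation}
where $B_u\in\A$ and $c_w\in R$ have positive order. At $q=1$ it is the pair $(F_m,f_m)$ of \cite{Fan}, with $\log f_m=\sum c_wz^w$.

\begin{definition}
A \emph{scattering diagram} consists of wall elements $g_m^\inn$ on $-\R_{\geq0}m$ and $g_m^\out$ on $\R_{\geq0}m$, for all primitive $m$. It is \emph{consistent} if
\begin{equation}\label{eq:loop}
\Theta=\prod_m (g^\inn_{-m})^{-1}g^\out_m
\end{equation}
equals $1$. Here $m$ turns once anticlockwise from a fixed starting direction, and later factors stand on the left.
\end{definition}

An initial line is thus cut in two, and its outgoing half is part of $g_m^\out$. Formula \eqref{eq:loop} fixes the order of an incoming and an outgoing wall with the same support. This convention is immaterial if the matrices commute or if the incoming directions lie in an open half-plane.

\begin{lemma}\label{lem:unique}
Given the incoming walls, there are unique outgoing walls for which $\Theta\in1+\A z^0$.
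\end{lemma}
\begin{proof}
We use the induction of \cite{KS}. Suppose the outgoing walls are determined modulo order $N$. Terms of order $N$ are central modulo order $N+1$, so adding such terms to the $\log g_m^\out$ adds their sum to $\log\Theta$. Now $\tilde{\mathfrak h}_q$ is the direct sum of its constant part and its parts of direction $m$. Hence exactly one choice cancels the non-constant part of $\log\Theta$ modulo order $N+1$.
\end{proof}

We shall see in Theorem \ref{thm:toric} that in fact $\Theta=1$. The \emph{standard diagram} has incoming coefficients $B_u$ as in \eqref{eq:B}, and
\begin{equation}\label{eq:c}
c_{lm}=\frac{(-1)^{l-1}}{l}\sum_{i:\,m_i=m}t_i^l .
\end{equation}
Since $\A[\Lambda]$ is an ideal, the $\theta_m^\out$ do not depend on the matrices, and they are known. Let $N_{g,\bP}(\Ym)$ be the integral of $(-1)^g\lambda_g$ over the virtual class of genus $g$ stable log maps to $\Ym$ which have intersection numbers $P_i$ with $E_i$ and meet the boundary at a single point.

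\begin{theorem}[{\cite{GPS} for $q=1$; \cite[Section 3]{Bou}}]\label{thm:GPS}
For the standard diagram,
\[
\log\theta^\out_m=\frac1{\ii\hbar}\sum_{\bP}\sum_{g\geq0}N_{g,\bP}(\Ym)\,\hbar^{2g}\,t^{\bP}\ad z^{\sum P_im_i},
\]
where $\bP$ runs over the tuples for which $\sum P_im_i$ has direction $m$.
\end{theorem}

\subsection{Tropical curve count}
We recall the perturbation method of \cite{GPS}, with brackets as multiplicities as in \cite{FS,Man}.

\begin{notation}\label{not:labels}
Let $S$ be a finite ordered set of labels, with vectors $v_i\in\Lambda\setminus0$ and real numbers $\mu_i>0$. For nonempty $I\subset S$ put $v_I=\sum_{i\in I}v_i$, $\mu_I=\sum_{i\in I}\mu_i$ and
\[
\fd_I=\{p\in\Lambda_\R: p\wedge v_I=\mu_I\}.
\]
If $v_I=0$ this set is empty. Otherwise it is a line, oriented by $v_I$, of \emph{height} $h_I=\mu_I/|v_I|$. We call $\mu$ \emph{general} if the $\mu_i$ are linearly independent over $\Q$.
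\end{notation}

Let $\mu$ be general and $p\in\Lambda_\R$. On the $\Q$-span of the indicator vectors of the sets $I$ with $p\in\fd_I$ we have $p\wedge\sum\lambda_iv_i=\sum\lambda_i\mu_i$, so $\lambda\mapsto\sum\lambda_iv_i$ is injective there. This gives:
\begin{enumerate}
\item[(G)] Distinct sets have distinct lines. If $J,K$ are disjoint and $\fd_J$ meets $\fd_K$, then they meet in one point $p_{JK}$, and $J$, $K$, $J\cup K$ are the only sets whose lines contain it.
\end{enumerate}
The points $p_{JK}$ with $J\sqcup K=I$ are the \emph{vertices} of $\fd_I$. For any other $p\in\fd_I$ we define a Lie polynomial $X_I(p)$ in variables $X_i$. For a singleton it is $X_i$, and otherwise
\begin{equation}\label{eq:rec}
X_I(p)=\sum\sgn(v_J\wedge v_K)\,[X_J(p_{JK}),X_K(p_{JK})].
\end{equation}
The sum is over unordered decompositions $I=J\sqcup K$ such that $p_{JK}$ exists and precedes $p$ on $\fd_I$. We write $X_I$ for the value after the last vertex. It is a sum over the rational tropical curves with incoming legs on the lines $\fd_i$, $i\in I$.

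\begin{lemma}\label{lem:perturb}
Let $R=\Bbbk[\epsilon_i:i\in S]/(\epsilon_i^2)$, let $\mu$ be general, and let each $X_i$ have the form $\epsilon_iBz^{v_i}$ or $\epsilon_i\delta_{v_i}$. Then the diagram
\[
g_m^\inn=\prod_{\hat v_i=m}e^{X_i},\qquad g_m^\out=\prod_{\hat v_I=m}e^{X_I}
\]
is consistent, where heights increase from left to right in both products.
\end{lemma}
\begin{proof}
Attach $e^{X_I(p)}$ to the point $p\in\fd_I$. A path $\gamma$ crossing there picks up this element, on the left, if $v_I\wedge\gamma'>0$, and its inverse otherwise. Elements attached to intersecting sets commute, since $\epsilon_i^2=0$. So a small loop has trivial product unless it surrounds some $p_{JK}$. At such a point assume $v_J\wedge v_K>0$, and put $X=X_J(p_{JK})$, $X'=X_K(p_{JK})$. By (G) and \eqref{eq:rec} the product is $e^{-X'}e^{-X}e^{X'}e^{[X,X']}e^{X}=1$.

Hence the product along a large anticlockwise circle is trivial. Near $\R_{\geq0}m$ the function $p\wedge m$ decreases along this circle. It is positive on outgoing lines of direction $m$, and negative on incoming lines of direction $-m$. The product is therefore \eqref{eq:loop}.
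\end{proof}

\section{Disc invariants}\label{sec:discs}

\subsection{Discs with boundary on the positive real locus}
Let $\Yb$ be a toric compactification of $\Lambda\otimes\C^*$ whose fan contains all the rays used below, and put $L=\Lambda\otimes\R_{>0}$. Write $\lambda^v$ for $v\otimes\lambda$. For primitive $m$, let $D_m$ be the open orbit in the divisor of the ray $-\R_{\geq0}m$. We identify $D_m$ with $\C^*$ by the character $\chi_m(\lambda^v)=\lambda^{m\wedge v}$. The closure of $L$ meets $D_m$ in $\R_{>0}$.

Divide the labels into \emph{boundary} and \emph{interior} labels, $S=S_\partial\sqcup S_\circ$. Assume that $v_S\neq0$ and that the least label, written $1$, is a boundary label. A \emph{configuration} consists of distinct points $x_i\in\R$ for $i\in S_\partial$, and $x_j$ in the upper half-plane $\HH$ for $j\in S_\circ$. Together with $p\in\Lambda_\R$ it defines the disc
\begin{equation}\label{eq:disc}
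\varphi(\tau)=e^{-p}\prod_{i\in S}\Delta(\tau,x_i)^{-v_i},\qquad \Delta(\tau,x)=(\tau-x)(\tau-\bar x).
\end{equation}
This map extends to $\HH\cup\R\cup\{\infty\}\to\Yb$, with boundary on the closure of $L$. Its contact order with $D_{\hat v_i}$ at $x_i$ is $2|v_i|$ for a boundary label and $|v_i|$ for an interior label. At $\infty$, the \emph{exit point}, it has contact order $2|v_S|$ with $D_{-\hat v_S}$. By Schwarz reflection, every disc with boundary on $L$ and these contact data has the form \eqref{eq:disc}.

Put $G_{ij}=\log|\Delta(x_i,x_j)|=G_{ji}$. The evaluations and the \emph{moments} of the disc are
\[
\ev_i=\chi_{\hat v_i}(\varphi(x_i))=e^{p\wedge\hat v_i}\prod_{j\neq i}\Delta(x_i,x_j)^{v_j\wedge\hat v_i},\qquad
M_i(x,p)=|v_i|\log|\ev_i|=\Big(p+\sum_{j\neq i}G_{ij}v_j\Big)\wedge v_i .
\]
Pairing the factors $(i,j)$ and $(j,i)$ gives $\sum_iM_i=p\wedge v_S$ and, more precisely,
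\begin{equation}\label{eq:menelaus}
\prod_i\ev_i^{|v_i|}=\pm e^{p\wedge v_S-2\pi\ii\kappa_0},\qquad
\kappa_0=\frac1{2\pi}\sum_{i\neq j}(v_i\wedge v_j)\arg(x_i-\bar x_j).
\end{equation}
Here the arguments lie in $[0,\pi]$ and the sign depends only on the $v_i$. On the open set where no interior evaluation is a positive real number, take $\arg\ev_j\in(0,2\pi)$ and put
\begin{equation}\label{eq:index}
\kappa=\kappa_0+\frac1{2\pi}\sum_{j\in S_\circ}|v_j|(\arg\ev_j-\pi).
\end{equation}
By \eqref{eq:menelaus}, $\kappa$ takes values in $\frac12\Z$, so it is locally constant. It is our version of the \emph{quantum index} of \cite{Mik}.

\subsection{Compactness}
In this subsection the $x_i$ are any distinct points of $\overline\HH=\HH\cup\R$. If there are at least two labels, put $\sigma=\max_{i\neq j}G_{ij}$ and call $\alpha=p+\sigma v_S$ the \emph{apex} of $(x,p)$. We omit the index of sequences.

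\begin{lemma}\label{lem:split}
Let $\#S\geq2$, and let $(x,p,T)$ be a sequence with $T\geq1$ and $M(x,p)/T\to\mu\in\R_{>0}^S$. Along a subsequence there is a partition of $S$ into at least two blocks with the following properties.
\begin{enumerate}
\item[(a)] $G_{ij}-\sigma$ is bounded for $i,j$ in different blocks. If moreover $i'$ is in the block of $i$, then $|x_i-x_{i'}|/|x_i-x_j|\to0$.
\item[(b)] Each block $I$ has $v_I\neq0$ and $\alpha\wedge v_I=\sum_{i\in I}M_i+O(1)$. If all the $v_I$ are parallel, then $\fd_I=\fd_S$ for every block.
\item[(c)] For each block $I$ there is a sequence $p^I$ with $M_i(x|_I,p^I)=M_i(x,p)+o(1)$ for $i\in I$. If $\#I\geq2$, the apex of $(x|_I,p^I)$ is $\alpha-\lambda v_I+O(1)$ with $\lambda\to+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\overline\HH$ we have $|x-x'|\leq|x-\bar x'|$. If $|x-x''|\leq N|x-x'|$, it follows that $|x-\bar x''|\leq|x-\bar x'|+|x'-x''|\leq(N+2)|x-\bar x'|$. Thus
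\begin{equation}\label{eq:quasi}
|x-x''|\leq N|x-x'|\ \Longrightarrow\ |\Delta(x,x'')|\leq N(N+2)|\Delta(x,x')|.
\end{equation}
Taking $N=2$ we get $G_{ik}\leq\max(G_{ij},G_{jk})+\log8$.

Pass to a subsequence on which each $G_{ij}-\sigma$ is bounded or tends to $-\infty$. Declare $i$ and $j$ equivalent if $i=j$ or if the second case holds. By the last inequality this is an equivalence relation, and by the definition of $\sigma$ it has at least two classes. Now (a) follows from \eqref{eq:quasi}.

By (a), for distinct blocks $I,J$ there are $G_{IJ}=G_{JI}=\sigma+O(1)$ such that $G_{ij}=G_{IJ}+o(1)$ for all $i\in I$, $j\in J$. Put $p^I=p+\sum_{J\neq I}G_{IJ}v_J$. This gives the first part of (c). Summing over $I$ gives $p^I\wedge v_I=\sum_{i\in I}M_i+o(1)$, so $v_I\neq0$ because $\mu_I>0$. Moreover
\[
\alpha=p^I+\sigma v_I+\sum_{J\neq I}(\sigma-G_{IJ})v_J,
\]
and the last sum is bounded. This proves the estimate in (b). It also proves the rest of (c), with $\lambda=\sigma-\max_{i\neq i'\in I}G_{ii'}$. If all the $v_J$ are multiples of one vector $m$, the last sum does not contribute to $\alpha\wedge v_I$, and $\alpha\wedge v_I/T\to\mu_I$. Then every $\fd_I$, and hence $\fd_S$, is the line $\{p':p'\wedge m=\lim\alpha\wedge m/T\}$.
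\end{proof}

\begin{lemma}\label{lem:compact}
Let $\mu\in\R^S_{>0}$ satisfy $\fd_I\neq\fd_S$ for all $\emptyset\neq I\subsetneq S$. Consider a sequence $(x,p)$ with $x_1=0$, $p$ bounded and $M(x,p)\to\mu$. Then a subsequence of $x$ converges in $\overline\HH{}^S$, and in the limit $x_i\neq x_j$ whenever $\fd_i\neq\fd_j$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:split} with $T=1$. We first prove a claim for any $S$ with $\#S\geq2$ and any positive $\mu$: \emph{if $M\to\mu$ and $\alpha=-\lambda v_S+O(1)$ with $\lambda\to+\infty$, then $\fd_i=\fd_S$ for all $i$.} Indeed $\alpha$ is unbounded, so by (b) the $v_I$ are parallel and $\fd_I=\fd_S$. Since $\mu$ is positive, each $v_I$ is a positive multiple of $v_S$. By (c), each block with at least two elements satisfies the hypothesis of the claim, which follows by induction.

In the situation of the lemma we may assume $\#S\geq2$. By (b) the $v_I$ are not all parallel, so $\alpha$ is bounded, and so is $\sigma$. Since $2\log|x_j|=G_{1j}\leq\sigma$, the points are bounded. By (a), points in different blocks have different limits. By (c) and the claim, labels in one block have the same line.
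\end{proof}

Note that $\fd_i=\fd_j$ implies $v_i\wedge v_j=0$. So the formula for $\ev_j$ is continuous at such a limit, and its value is positive if the limit of $x_j$ is real.

\subsection{Disc invariants of $\Yb$}
A \emph{constraint} is a tuple $y=(y_i)$ with $y_i\in D_{\hat v_i}$ and $|y_i|>1$, where $y_i$ is a positive real number exactly for the boundary labels. Put $\mu_i=|v_i|\log|y_i|$, and call $y$ general if $\mu$ is general. A disc with $\ev=y$ has $p\in\fd_S$, so $\log\chi_{\hat v_S}=h_S$ at its exit point.

The reparametrisation $\tau\mapsto\lambda\tau+b$, $\lambda>0$, moves $p$ by $-2\log(\lambda)v_S$. We can therefore fix $p\in\fd_S$ and $x_1=0$. Let $\Conf_S$ be the space of configurations with $x_1=0$. Up to reparametrisation, the discs through $y$ form the fibre over $(y_i)_{i\neq1}$ of
\[
\ev^p=(\ev_i)_{i\neq1}\colon\Conf_S\longrightarrow\R^{S_\partial\setminus1}\times\C^{S_\circ}.
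\]
The source is an open subset of the target vector space. So the Jacobian of $\ev^p$ has a well-defined sign.

For general $y$, Lemma \ref{lem:compact} and the remark after it show that $\ev^p$ is proper over a neighbourhood of $(y_i)_{i\neq 1}$. For an ordering $\omega$ of $S_\partial$, let $\Conf_S^\omega$ be the set of configurations whose real points appear in this order from left to right. The \emph{connected count} is
\[
C_S^\omega(y)=\sum_{\nu\in\frac12\Z}q^\nu\deg\big(\ev^p,\ \Conf_S^\omega\cap\{\kappa=\nu\},\ y\big)\in\Z[q^{\pm1/2}].
\]
At a regular value it is the sum of $\pm q^\kappa$ over the discs through $y$ with order $\omega$. We omit $\omega$ when it is the increasing order.

Now let $\bu=(u_1,\dots,u_k)$ and $\bw=(w_1,\dots,w_s)$ consist of nonzero vectors, with $k\geq1$ and $s\geq0$. Take boundary labels $1,\dots,k$ with vectors $u_a$, and interior labels $k+1,\dots,k+s$ with vectors $w_j$. A constraint is \emph{descending} if $y_a>y_{a+1}$ whenever $\hat u_a=\hat u_{a+1}$.

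\begin{definition}\label{def:O}
Suppose that $v_S$ has direction $m$, and let $y$ be general and descending. We put
\[
O_{\bu,\bw}(\Yb)=\sum C_{I_1}(y)\cdots C_{I_e}(y).
\]
The sum is over the ordered partitions $S=I_1\sqcup\dots\sqcup I_e$, $e\geq1$, such that
\begin{itemize}
\item the boundary labels of $I_1,\dots,I_e$ are consecutive nonempty intervals, in this order;
\item each $v_{I_\nu}$ has direction $m$;
\item $h_{I_1}<\dots<h_{I_e}$.
\end{itemize}
\end{definition}

In other words we count \emph{chains}: tuples of discs which exit through the same divisor, and which spell the word $\bu$ when read in the order of their exit points.

\subsection{Disc invariants of $\Ym$}
Let $\xi_i\in D_{m_i}\setminus\R_{>0}$ be the centres of the blow-up, and let $y_1,\dots,y_k$ be a descending constraint for $\bu$. We assume that the numbers $\log|\xi_i|$ and $\log y_a$ are positive and linearly independent over $\Q$. One may take all $\xi_i$ negative, and then $\Ym$ is a real surface.

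Given $\bP$, let $S_\circ=\bigsqcup_iS_i$ with $\#S_i=P_i$, and put $v_j=m_i$ and $y_j=\xi_i$ for $j\in S_i$. Assume $v_S\neq0$ and fix $p\in\fd_S$. Let $\overline\Conf$ be the space of configurations with $0=x_1<\dots<x_k$ in which points of the same $S_i$ may coincide. The functions $\ev_i$ and $\kappa_0$ extend to it.

The hypothesis of Lemma \ref{lem:compact} holds. Indeed $\fd_I=\fd_S$ would give $\mu_I=\lambda\mu_S$ with $\lambda\in\Q\cap(0,1)$, which is contradicted by the coefficient of $\log y_1$. Also, $\fd_i=\fd_j$ for distinct labels only when they lie in the same $S_{i'}$. Since configurations of distinct points are dense, $\ev^p\colon\overline\Conf\to\R^{k-1}\times\C^{S_\circ}$ is proper over a neighbourhood of $y$. Let $Z$ be its compact fibre over $y$.

Put $\mathfrak S=\prod_i\mathfrak S_{P_i}$ and $\Pi_i(\tau)=\prod_{j\in S_i}(\tau-x_j)$. The real points and the coefficients of the $\Pi_i$ identify $\overline\Conf/\mathfrak S$ with an open subset of $\R^{k-1}\times\C^{\sum P_i}$. The function $\psi_i=\chi_{m_i}\circ\varphi-\xi_i$ is holomorphic near the roots of $\Pi_i$. If $\eta$ is a local equation of $D_{m_i}$, then $\eta$ and $(\chi_{m_i}-\xi_i)/\eta$ are coordinates along $E_i$ minus the boundary. Hence the lift of $\varphi$ to $\Ym$ avoids the boundary at its interior points exactly when each $\Pi_i$ divides $\psi_i$, and it then meets $E_i$ with multiplicity $P_i$. The discs of type $(\bu,\bP)$ in $\Ym$ through the $y_a$ are therefore the zeros of the smooth map
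\[
\Sigma=\big((\ev_a-y_a)_{2\leq a\leq k},\ (\psi_i\bmod\Pi_i)_i\big)\colon\ \overline\Conf/\mathfrak S\longrightarrow\R^{k-1}\times\prod_i\C[\tau]_{<P_i}.
\]
They form a closed subset of $Z/\mathfrak S$, which is compact.

\begin{definition}
Put $C_{\bu,\bP}=\sum_\nu q^\nu\deg(\Sigma,\{\kappa=\nu\},0)$, using complex orientations on the complex factors. Then
\[
O_{\bu,\bP}(\Ym)=\sum C_{\bu^1,\bP^1}\cdots C_{\bu^e,\bP^e}.
\]
The sum is over the ways of cutting $\bu$ into consecutive nonempty words $\bu^\nu$ and of writing $\bP=\sum\bP^\nu$, such that all the discs have exit direction $\hat v_S$ and their exit heights increase.
\end{definition}

The next statement is an open analogue of the degeneration formula of \cite{GPS}. Let $\pi$ run over the set partitions of $S_\circ$ which refine $\{S_i\}$. Give a block $b\subset S_i$ the vector $(\#b)m_i$, and let $\bw(\pi)$ be the list of these vectors. Put $\varepsilon(\pi)=\prod_{b\in\pi}(-1)^{\#b-1}(\#b-1)!$ and $\bP!=\prod P_i!$.

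\begin{prop}\label{prop:deg}
We have
\[
\bP!\;O_{\bu,\bP}(\Ym)=\sum_\pi\varepsilon(\pi)\,O_{\bu,\bw(\pi)}(\Yb).
\]
On the right, the boundary constraints are the $y_a$, and each block $b\subset S_i$ is constrained to a general point sufficiently close to $\xi_i$.
\end{prop}
\begin{proof}
We first prove the identity for connected counts. Let $\overline\Conf_\pi\subset\overline\Conf$ be the locus where the points of each block $b$ coincide, at $x_b$ say. Let $\Conf_\pi$ be its open subset with no further coincidence. This is the configuration space for toric discs of type $(\bu,\bw(\pi))$, and the formulas \eqref{eq:disc} and \eqref{eq:index} restrict to the corresponding formulas there. We may thus treat each value of $\kappa$ separately. All degrees below are taken in a small $\mathfrak S$-invariant relatively compact neighbourhood of the part of $Z$ with that index.

For small $\eta_a\in\R$ and $H_i\in\C[\tau]_{<2P_i}$, define a map on $\overline\Conf_\pi$ by
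\[
\Sigma_\pi=\big((\ev_a-y_a-\eta_a)_{a\geq2},\ ((\psi_i-H_i)(x_b))_{b\in\pi,\ b\subset S_i}\big),
\]
and perturb $\Sigma$ by the same $\eta_a$ and $H_i$. The degrees do not depend on the perturbation. The degree of $\Sigma_\pi$ is the toric connected count. Indeed, for distinct constraints close to the $\xi_i$, all solutions lie in $\Conf_\pi$, and by properness they lie close to $Z$.

The values and first derivatives of $H_i$ at the distinct points $x_b$ can be prescribed freely. By Sard's theorem we may therefore choose the perturbation so that, for every $\pi$, each zero of $\Sigma_\pi$ in $\Conf_\pi$ is nondegenerate and has $(\psi_i-H_i)'(x_b)\neq0$ for all $b$. Let $n_\pi$ be the signed number of these zeros.

Any zero of $\Sigma_\pi$ lies in some $\Conf_{\pi'}$, with $\pi'$ equal to or coarser than $\pi$, and is a zero of $\Sigma_{\pi'}$. The converse also holds. At such a point, the tangent space of $\overline\Conf_\pi$ is the direct sum of that of $\Conf_{\pi'}$ and the space of motions $\dot x$ of the interior points with sum zero on each block of $\pi'$. These motions fix the $\Pi_i$, and hence $\varphi$, to first order. So $d\Sigma_\pi$ is the direct sum of $d\Sigma_{\pi'}$ and the invertible complex linear map $\dot x_b\mapsto(\psi_i-H_i)'(x_b)\dot x_b$. Therefore
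\[
\deg\Sigma_\pi=\sum_{\pi'\geq\pi}n_{\pi'}.
\]
M\"obius inversion on the partition lattice gives $n_{\pi_0}=\sum_\pi\varepsilon(\pi)\deg\Sigma_\pi$, where $\pi_0$ is the partition into singletons.

At a zero of the perturbed $\Sigma$ no $\Pi_i$ has a multiple root, since that would be a multiple zero of $\psi_i-H_i$. Where the roots are distinct, $\Sigma$ and $\Sigma_{\pi_0}$ differ by a local biholomorphism of the complex variables and by Vandermonde matrices on the target. Hence $\bP!\deg\Sigma=n_{\pi_0}$, which is the connected identity.

Finally consider chains. Different discs of a chain have different exit heights, because they involve different $y_a$. So the order of these heights does not change when the interior constraints move slightly. There are $\bP!/\prod\bP^\nu!$ ways to distribute $S_\circ$ among the discs. Distributing $S_\circ$ and then partitioning each part is the same as choosing $\pi$ and then distributing its blocks. Multiplying the connected identities now gives the result.
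\end{proof}

\section{Discs and tropical curves}\label{sec:corr}

\subsection{Boundary punctures}
Assume first that $S_\circ=\emptyset$. For an ordering $\omega$ of $S$, let $X_\omega$ be the product of the $X_i$ in that order, in the free associative algebra. We show that the disc counts are the coefficients of the Lie polynomial $X_S$. Signed counts of ordered collinear configurations, with a different potential, appear in the Coulomb branch approach to wall-crossing \cite{MPS,Sen}.

\begin{prop}\label{prop:boundary}
If $S_\circ=\emptyset$ and $y$ is general, then $\sum_\omega\deg(\ev^p,\Conf^\omega_S,y)\,X_\omega=X_S$.
\end{prop}
\begin{proof}
For $p\in\fd_S$ and $T\geq1$ put $\Phi^S_{p,T}(x)=(M_i(x,Tp)-T\mu_i)_{i\neq1}$. For an open set $\Omega$ in which a map $\Phi$ has compact zero set, write
\[
\Deg(\Phi,\Omega)=\sum_\omega\deg(\Phi,\Omega\cap\Conf_S^\omega,0)X_\omega.
\]
The left side of the statement is $\Deg(\Phi^S_{p,1},\Conf_S)$. Since $T\mu$ is general for every $T$, Lemma \ref{lem:compact} shows that $\Deg(\Phi^S_{p,T},\Conf_S)$ is independent of $T$.

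Put $\|x\|=\max|x_i|$. We prove by induction on $\#S$ that, if $p$ is not a vertex and $\rho>0$, then for all large $T$
\begin{equation}\label{eq:ind}
\Deg(\Phi^S_{p,T},\{\|x\|<\rho\})=X_S(p),\qquad \Deg(\Phi^S_{p,T},\Conf_S)=X_S.
\end{equation}
For one label, $\Conf_S$ is a point and \eqref{eq:ind} holds. Let $\#S\geq2$.

\textbf{Step 1.} We locate the zeros. Let $S=J\sqcup K$ with $1\in J$ and $v_J\wedge v_K\neq0$. Put $k_0=\min K$ and $\zeta=x_{k_0}$, and define
\[
U_{JK}=\{x:\ |x_j|<|\zeta|/10\ \text{ for }j\in J,\quad |x_k-\zeta|<|\zeta|/10\ \text{ for }k\in K\}.
\]
On $U_{JK}$, two labels lie in the same part exactly when their distance is less than half the diameter of the configuration. So these open sets are disjoint. Define $\Phi^0_{p,T}$ on $U_{JK}$ by replacing $G_{jk}$ with $2\log|\zeta|$ for all $j\in J$, $k\in K$. Then $|\Phi^S_{p,T}-\Phi^0_{p,T}|\leq N$, where $N$ depends only on the $v_i$.

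On $Z_T=\{|\Phi^S_{p,T}|\leq N\}$ we have $M(x,Tp)=T\mu+O(1)$. The conditions $\mu_i>0$, $\fd_I\neq\fd_S$ and $\fd_i\neq\fd_j$ are open and invariant under scaling. So $Z_T$ is compact for large $T$, by Lemma \ref{lem:compact}.

Apply Lemma \ref{lem:split} to any sequence $x\in Z_T$ with $T\to\infty$. By (b) and (G), the $v_I$ are not all parallel. Hence $\alpha/T$ converges to a point lying on the lines of all the blocks. By (G) there are exactly two blocks $J,K$, and by (a) eventually $x\in U_{JK}$. Write $p_{JK}=p+\lambda v_S$, where $\lambda\neq0$. Then $\sigma/T\to\lambda$, and $\sigma=2\log\|x\|+O(1)$.

Consequently, for large $T$, the set $Z_T$ is the disjoint union of the compact sets $Z_T\cap U_{JK}$. Such a set lies in $\{\|x\|<\rho\}$ if $p_{JK}$ precedes $p$, and in $\{\|x\|>\rho\}$ otherwise.

\textbf{Step 2.} We compute the contribution of $U_{JK}$. The linear homotopy between $\Phi^S_{p,T}$ and $\Phi^0_{p,T}$ has its zeros in $Z_T\cap U_{JK}$, so we may use $\Phi^0_{p,T}$. Dilation by $e^{T\lambda/2}$ preserves $U_{JK}$ and turns this map into $\Phi^0_{p_{JK},T}$.

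Use the coordinates $\zeta$, $x'=x|_J$ and $x''=x|_K-\zeta$. In the target, replace the component $k_0$ with the sum of the components indexed by $K$. Both changes have determinant $1$. The new component is $2(v_J\wedge v_K)\log|\zeta|$. It vanishes at $\zeta=\pm1$, with sign $\pm\sgn(v_J\wedge v_K)$. On either slice, the other components form the product map
\[
\Phi^J_{p_{JK},T}\times\Phi^K_{p_{JK},T}\quad\text{on}\quad\{\|x'\|<1/10\}\times\{\|x''\|<1/10\}.
\]
The points of $J$ are to the left of those of $K$ if $\zeta=1$, and to the right if $\zeta=-1$. By (G), $p_{JK}$ is not a vertex of $\fd_J$ or $\fd_K$. So by induction the contribution is
\[
\sgn(v_J\wedge v_K)\big(X_J(p_{JK})X_K(p_{JK})-X_K(p_{JK})X_J(p_{JK})\big).
\]
Comparison with \eqref{eq:rec} proves \eqref{eq:ind}.
\end{proof}

\subsection{Interior punctures}
Interior punctures need no further tropical analysis, because they can be moved to the boundary one at a time. After summing over all orders, the factor which appears is of the kind found by Blomme \cite{Blo1,Blo2} by tropical methods.

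\begin{prop}\label{prop:trade}
Let $y$ be general, let $\omega$ be an ordering of $S_\partial$, and let $j\in S_\circ$. Let $(S',y')$ be obtained by declaring $j$ a boundary label and replacing $y_j$ with $|y_j|$. Then
\[
\{|v_j|\}\,C_S^\omega(y)=\sum_{\omega'}C_{S'}^{\omega'}(y'),
\]
where $\omega'$ runs over the orderings obtained by inserting $j$ into $\omega$.
\end{prop}
\begin{proof}
Put $l=|v_j|$ and $\phi=\arg\ev_j$. Allowing $x_j$ to be real turns $\Conf_S^\omega$ into a manifold with boundary $\bigsqcup_{\omega'}\Conf^{\omega'}_{S'}$. Let $\Psi$ be the map on it obtained from $\ev^p$ by replacing $\ev_j$ with $\log|\ev_j|$. Let $\Gamma$ be the fibre of $\Psi$ prescribed by $y$.

A small change of $(y_i)_{i\neq1}$ changes none of the counts. By Sard's theorem we may thus assume that we are at a regular value of $\ev^p$, of $\Psi$, and of the restriction of $\Psi$ to the boundary. By Lemma \ref{lem:compact}, $\Gamma$ is a compact $1$-manifold. Its endpoints are the discs counted on the right. The discs counted on the left are its points with $\phi\equiv\arg y_j$ modulo $2\pi$, where $\arg y_j\in(0,2\pi)$.

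Put the coordinate $\operatorname{Im}x_j$ last, and orient $\Gamma$ by the vector field $V$ such that $\eta(V)=\det(d\Psi,\eta)$ for all covectors $\eta$. The sign of a disc on the left is then the sign of $d\phi(V)$. The sign of a disc on the right is the sign of $d\operatorname{Im}x_j(V)$. It is $+1$ at the start of an arc and $-1$ at its end.

Let $\kappa'$ be the expression \eqref{eq:index} without the term of $j$ in the last sum. It is continuous on $\Gamma$, and at the endpoints it is the quantum index for $S'$. By \eqref{eq:menelaus}, $l\,d\phi=-2\pi\,d\kappa'$ along $\Gamma$. In particular $\phi$ lifts to a real function on each component.

On a circle, each regular level set of this lift has signed count zero, and $\kappa$ is constant on it. So circles contribute nothing. On an arc, normalise the lift to be $0$ at the start. It then equals $2\pi N$ at the end, for some $N\in\Z$. If the start has index $\kappa_*$, then the end has index $\kappa_*-lN$. A point with $\phi=\arg y_j+2\pi\nu$ has index $\kappa=\kappa_*-l(\nu+\frac12)$, so
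\[
\{l\}\,q^\kappa=q^{\kappa_*-l\nu}-q^{\kappa_*-l(\nu+1)}.
\]
The signed sum over these points telescopes to $q^{\kappa_*}-q^{\kappa_*-lN}$, which is the contribution of the two endpoints.
\end{proof}

\begin{theorem}\label{thm:corr}
Let $S_\partial=\{1,\dots,k\}$ precede $S_\circ$, and let $y$ be general. Take $R$ as in Lemma \ref{lem:perturb} and $\A=\Mat_{k+1}(R)$, with matrix units $\mathsf E_{ab}$, $0\leq a,b\leq k$. Put
\begin{equation}\label{eq:special}
X_a=\epsilon_a\mathsf E_{a-1,a}z^{v_a}\quad(a\in S_\partial),\qquad X_j=\epsilon_j\delta_{v_j}\quad(j\in S_\circ).
\end{equation}
Let $I$ meet $S_\partial$ and have $v_I\neq0$. If $I\cap S_\partial=\{a,a+1,\dots,b\}$, then
\[
X_I=C_I(y)\Big(\prod_{i\in I}\epsilon_i\Big)\mathsf E_{a-1,b}\,z^{v_I}.
\]
If $I\cap S_\partial$ is not an interval, then $X_I=0$.
\end{theorem}
\begin{proof}
The assignment $\delta_w\mapsto z^w/\{|w|\}$, together with the identity of $\A[\Lambda]$, is a Lie homomorphism from $\tilde{\mathfrak h}_q$ to $\A[\Lambda][\hbar^{-1}]$. Since $X_I$ lies in the ideal $\A[\Lambda]$, we may compute it in this associative algebra. Expand it by Proposition \ref{prop:boundary}, applied to $I$ with all labels on the boundary and constraint $(|y_i|)$.

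For real points in the order $\omega$, the quantum index is $\kappa=\frac12\sum_{x_i<x_j}v_i\wedge v_j$. So the product of the $z^{v_i}$ in this order is $q^\kappa z^{v_I}$. The product of the matrix units vanishes unless $I\cap S_\partial$ is an interval which $\omega$ lists increasingly. In that case the coefficient in the statement is
\[
\prod_{j\in I\cap S_\circ}\{|v_j|\}^{-1}\sum_\omega C_I^\omega(|y|),
\]
summed over the orderings of $I$ which are increasing on $I\cap S_\partial$. By Proposition \ref{prop:trade}, applied to each interior label in turn, this equals $C_I(y)$.
\end{proof}

\section{Disc invariants from commutators in $\tilde{\mathbb V}_q$}\label{sec:comm}

\subsection{The commutator formula}

\begin{theorem}\label{thm:toric}
The count $O_{\bu,\bw}(\Yb)$ does not depend on the general descending constraint. Any incoming walls \eqref{eq:wall} have a unique consistent completion, and
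\begin{equation}\label{eq:toric}
F_m^\out=1+\sum_{k\geq1,\ s\geq0}\frac1{s!}\sum_{\bu,\bw}O_{\bu,\bw}(\Yb)\,B_{u_1}\cdots B_{u_k}\,c_{w_1}\cdots c_{w_s}\,z^{v},
\end{equation}
where the sum is over the $\bu,\bw$ for which $v=\sum u_a+\sum w_j$ has direction $m$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:unique} with free non-commuting variables $B_u$ and central variables $c_w$, all of order one, where $u,w$ range over an arbitrary finite set. By uniqueness the result is compatible with specialisation. The construction is homogeneous for the grading by $\Lambda$, and the matrix parts are trivial when all $B_u$ vanish. Hence there are universal constants $\gamma_{\bu,\bw}\in\Bbbk$, with $k\geq1$ and symmetric in $\bw$, such that $F_m^\out$ is given by \eqref{eq:toric} with $\gamma$ in place of $O$, and $\Theta$ is given by the same expression summed over $v=0$.

Fix $\bu$, $\bw$ and a general descending constraint $y$; we allow $v=0$. Consider the consistent diagram of Lemma \ref{lem:perturb} for the elements \eqref{eq:special}. Since $y$ is descending, $e^{X_a}$ never stands to the left of $e^{X_{a+1}}$ in an incoming wall. All products of two matrix units in $F_m^\inn$ therefore vanish, and the incoming coefficients are
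\[
B_u=\sum_{a:\,u_a=u}\epsilon_a\mathsf E_{a-1,a},\qquad c_w=\sum_{j:\,w_j=w}\epsilon_{k+j}.
\]
Under this specialisation, the coefficient of $(\prod_{i\in S}\epsilon_i)\mathsf E_{0k}z^v$ in the universal series is $\gamma_{\bu,\bw}$.

If $v=0$, this coefficient vanishes because the diagram is consistent. So $\Theta=1$ universally. If $v$ has direction $m$, then $F_m^\out$ is the product, by increasing height, of the elements $1+X_I$ with $\hat v_I=m$ and $I\cap S_\partial\neq\emptyset$. The remaining $X_I$ are multiples of $\delta_{v_I}$ and contribute to $\theta^\out_m$. By Theorem \ref{thm:corr}, the required coefficient of this product is the sum in Definition \ref{def:O}. Thus $O_{\bu,\bw}(\Yb)=\gamma_{\bu,\bw}$ for every such $y$.
\end{proof}

\begin{theorem}\label{thm:main}
The count $O_{\bu,\bP}(\Ym)$ does not depend on the choice of the $\xi_i$ and $y_a$ allowed in its definition. For the standard diagram with arbitrary matrices $A_i$,
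\[
F_m^\out=1+\sum_{\bu,\bP}O_{\bu,\bP}(\Ym)\,B_{u_1}\cdots B_{u_k}\,t^{\bP}z^{v},
\]
where the sum is over the $\bu,\bP$ for which $v=\sum u_a+\sum P_im_i$ has direction $m$.
\end{theorem}
\begin{proof}
Invariance follows from Proposition \ref{prop:deg} and Theorem \ref{thm:toric}. Substitute \eqref{eq:c} into \eqref{eq:toric}. The coefficient of $B_{u_1}\cdots B_{u_k}t^{\bP}z^v$ is
\[
\sum_{\mathbf k}O_{\bu,\bw(\mathbf k)}(\Yb)\prod_{i,l}\frac1{k_{il}!}\Big(\frac{(-1)^{l-1}}{l}\Big)^{k_{il}}.
\]
Here $\sum_llk_{il}=P_i$, and $\bw(\mathbf k)$ lists $k_{il}$ copies of $lm_i$ for each $i,l$. The number of set partitions $\pi$ with $k_{il}$ blocks of size $l$ in $S_i$ is $\bP!/\prod_{i,l}k_{il}!\,(l!)^{k_{il}}$. So this coefficient equals $O_{\bu,\bP}(\Ym)$, by Proposition \ref{prop:deg}.
\end{proof}

\begin{remark}\label{rem:comm}
Set $q=1$. For $k=1$, each vertex in \eqref{eq:rec} contributes its usual multiplicity $|v_J\wedge v_K|$, once $\delta_w$ is rescaled to $|w|\delta_w$. So the tropical correspondence of \cite{GPS}, in the form \cite[Proposition 5.2.1]{Fan}, gives
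\[
O_{(u),\bw}(\Yb)=\frac{N^{\mathrm{trop}}_{(u,\bw)}}{\prod_j|w_j|}=|u|\,N_{0,(u,\bw)}(\Yb).
\]
If the $B_u$ commute, they generate an abelian ideal, and $\log F^\out$ depends linearly on $\log F^\inn$. It is then given by the terms with $k=1$ in \eqref{eq:toric}, with the coefficients of $\log F^\inn$ in place of the $B_u$. For the standard diagram this is \cite[Theorem 5.3.1]{Fan}.
\end{remark}

\begin{example}
Let $n=k=1$ and $u\wedge m_1=d>0$. Then $\chi_{m_1}\circ\varphi$ is a positive multiple of $\tau^{2d}$, so $\psi_1$ has $d$ simple zeros in $\HH$. A disc of class $P$ is a choice of $P$ of them, and has sign $+1$. By \eqref{eq:index} the zeros contribute $\frac{d-1}2,\frac{d-3}2,\dots,\frac{1-d}2$ to $\kappa$. Hence $O_{(u),P}(\Ym)$ is the symmetric $q$-binomial coefficient $\binom dP_q$.
\end{example}

\begin{example}\label{ex:chain}
Let $\bu=((1,0),(0,1),(0,1),(1,0))$, with no interior labels and $h_2>h_3$. The only bracketing in \eqref{eq:rec} which can contribute to the word $X_1X_2X_3X_4$ is $[X_1,[X_2,[X_3,X_4]]]$. It occurs exactly when $h_1+h_2<h_3+h_4$. So the connected count is $1$ in this case and $0$ otherwise. The chain $\{1,2\},\{3,4\}$ occurs under the same inequality, with weight $q^{1/2}\cdot(-q^{-1/2})$. Thus the connected count jumps, while $O_{\bu,\emptyset}(\Yb)=0$ on both sides.
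\end{example}

\subsection{A formula in terms of closed invariants}
Suppose that the incoming directions lie in an open half-plane. Then so do the outgoing ones. For vectors in this half-plane write $u\prec u'$ if $u\wedge u'>0$. Let $\prod^\nearrow$ and $\prod^\searrow$ denote products whose directions increase, respectively decrease, from left to right. Fix $m$, and define $\beta_u^v\in R$ by
\[
\theta_+=\prod^\searrow_{m'\succ m}\theta^\out_{m'},\qquad
\Big(\theta_+^{-1}\prod^\nearrow_{m'\prec u}\theta^\inn_{m'}\Big)(z^u)=\sum_v\beta_u^vz^v.
\]
For the standard diagram, Theorem \ref{thm:GPS} makes $\beta_u^v$ an explicit series in the $N_{g,\bP}(\Ym)$. We write $\mathbf 1[\cdot]$ for the indicator of a condition.

\begin{theorem}\label{thm:closed}
Under the half-plane assumption,
\begin{equation}\label{eq:closed}
F_m^\out=1+\sum_{k\geq1}\sum_{\bu,\mathbf v}\ \prod_{a=1}^{k-1}\big(\mathbf 1[u_a\prec u_{a+1}]-\mathbf 1[m\prec v_1+\dots+v_a]\big)\ \prod_{a=1}^k\beta_{u_a}^{v_a}B_{u_a}z^{v_a}.
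\end{equation}
Here $v_1+\dots+v_k$ has direction $m$, and the last product is ordered by increasing $a$.
\end{theorem}

When the scalar walls are trivial, this is the solution of the Harder--Narasimhan recursion due to Reineke \cite{Rei}, with coefficients of the form used by Joyce \cite{Joy}. The proof reduces the general case to the same recursion.

\begin{proof}
Give $z^v$ the degree $m\wedge v$. Consistency reads $\prod^\nearrow g^\inn_{m'}=\prod^\searrow g^\out_{m'}$. Multiply on the left by $\theta_+^{-1}$, and write both sides as a matrix function followed by a scalar automorphism. On the left, the matrix function is
\[
W=1+\sum_{k\geq1}\ \sum_{u_1\prec\dots\prec u_k}\ \prod_{a=1}^k\Big(\sum_v\beta_{u_a}^vB_{u_a}z^v\Big).
\]
On the right it is $W_+F_m^\out W_-$, where $W_+-1$ has only positive degrees and $W_--1$ has only negative degrees. Hence $W_+^{-1}W$ has no terms of positive degree, and its part of degree zero is $F_m^\out$. This means that
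\[
W_+^{-1}=1-\big(W_+^{-1}(W-1)\big)_{>0},\qquad F_m^\out=1+\big(W_+^{-1}(W-1)\big)_0.
\]
Iterate the first equation and substitute into the second. In a word of length $k$, the letters $a$ and $a+1$ either come from the same factor $W-1$ or from consecutive factors. The first case has weight $\mathbf 1[u_a\prec u_{a+1}]$. The second has weight $-\mathbf 1[m\prec v_1+\dots+v_a]$. Summing over these independent choices gives \eqref{eq:closed}.
\end{proof}

The proofs of Theorems \ref{thm:main} and \ref{thm:closed} allow the $B_u$ to be free variables. Comparing coefficients therefore expresses each $O_{\bu,\bP}(\Ym)$ through closed invariants, whenever the $u_a$ and $m_i$ lie in an open half-plane.

\subsection{Recovering the relative invariants $N_{0,\bw}(\Yb)$}
Set $q=1$, and let $m_1,m_2$ be linearly independent primitive vectors. Take the initial walls
\[
(1+A_it_iz^{m_1},1+t_iz^{m_1})\quad(1\leq i\leq\ell_1),\qquad(1+Q_js_jz^{m_2},1+s_jz^{m_2})\quad(1\leq j\leq\ell_2),
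\]
where $A_i,Q_j$ are commuting indeterminates. Fix $d_1,d_2\geq1$ and put $v=d_1m_1+d_2m_2$.

Let $\mathsf S=\C[\mathsf p_l,\mathsf p'_l:l\geq1]$ be the ring of symmetric functions in two alphabets, written in power sums. If $\bw$ has $a_l$ entries $lm_1$ and $b_l$ entries $lm_2$, put
\[
\Phi_\bw=\prod_l\frac{1}{a_l!\,b_l!}\Big(\frac{(-1)^{l-1}}l\Big)^{a_l+b_l}\mathsf p_l^{a_l}(\mathsf p'_l)^{b_l}.
\]
The $\Phi_\bw$, for unordered $\bw$ with sum $v$, form a basis of the part of $\mathsf S$ of bidegree $(d_1,d_2)$. For $\Phi\in\mathsf S$ write $\Phi(t,s)$ for its value on the alphabets $(t_i)$ and $(s_j)$, and put
\[
\mathsf D\Phi=\sum_ll\Big(\sum_iA_i^lt_i^l\Big)\frac{\partial\Phi}{\partial\mathsf p_l}(t,s)+\sum_ll\Big(\sum_jQ_j^ls_j^l\Big)\frac{\partial\Phi}{\partial\mathsf p'_l}(t,s).
\]
By Remark \ref{rem:comm} and \cite{GPS}, the coefficient of $z^v$ in $(\log F^\out_{\hat v},\log f^\out_{\hat v})$ is
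\begin{equation}\label{eq:gen}
\sum_\bw N_{0,\bw}(\Yb)\,\big(\mathsf D\Phi_\bw,\ |v|\,\Phi_\bw(t,s)\big).
\end{equation}
The polynomials $\mathsf D\Phi_\bw$ are the vectors $V_\bw$ of \cite[Section 5.3.1]{Fan}. The wall is a generating function for the $N_{0,\bw}(\Yb)$, in the sense of the conjecture, when the pairs in \eqref{eq:gen} are linearly independent.

\begin{theorem}\label{thm:conj}
The following are equivalent:
\begin{enumerate}
\item[(i)] the $V_\bw$ with sum $v$ are linearly independent;
\item[(ii)] the pairs in \eqref{eq:gen} are linearly independent;
\item[(iii)] condition \eqref{eq:range} holds.
\end{enumerate}
In particular, Conjecture 5.3.4 of \cite{Fan} is true.
\end{theorem}
\begin{proof}
Write $\mathsf S=\C[\mathsf e_l,\mathsf e'_l]$ in elementary symmetric functions. The kernel of $\Phi\mapsto\Phi(t,s)$ is the ideal $\mathcal J$ generated by the $\mathsf e_l$ with $l>\ell_1$ and the $\mathsf e'_l$ with $l>\ell_2$.

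The polynomials $\sum_iA_i^lt_i^l$ and $\sum_jQ_j^ls_j^l$ have pairwise different bidegrees in $(A,Q)$. So they are linearly independent over $\C[t,s]$. Thus $\mathsf D\Phi=0$ if and only if all first derivatives of $\Phi$ lie in $\mathcal J$. By the chain rule, we may take these derivatives with respect to the $\mathsf e_l,\mathsf e'_l$.

In these variables $\mathcal J$ is a monomial ideal, and the derivatives of distinct monomials with respect to one variable cannot cancel. A non-constant monomial has all its derivatives in $\mathcal J$ exactly when it lies in $\mathcal J^2$. Hence, in bidegree $(d_1,d_2)$, the kernel of $\mathsf D$ is $\mathcal J^2$. Since $\mathcal J^2\subset\mathcal J$, the scalar component vanishes on this kernel, so (i) and (ii) are equivalent.

Finally, $\mathcal J^2$ is nonzero in bidegree $(d_1,d_2)$ exactly when $d_1\geq2\ell_1+2$, or $d_2\geq2\ell_2+2$, or both $d_1>\ell_1$ and $d_2>\ell_2$. This is the negation of \eqref{eq:range}.
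\end{proof}

For instance, when $\ell_1=\ell_2=1$ and $d_1=d_2=2$, the kernel is spanned by $\mathsf e_2\mathsf e_2'$. This accounts for the linear dependence observed in \cite[Example 5.3.6]{Fan}.

\end{document}
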